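\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\renewcommand{\P}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Negative Correlation and Extinction Times\\ in Migration-Contagion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $K_N\sim\eta N$ customers who migrate at rate $\mu$ between $N$ stations. An infected customer recovers at rate $\beta$ and infects each customer of its own station at rate $\alpha$. Baccelli, Foss and Shneer showed that the thermodynamic limit of this network has a critical density $\eta_c$, under a propagation of chaos ansatz. They also conjectured that the stationary numbers of susceptible and infected customers in a station are negatively correlated. We prove the ansatz and the conjecture for all values of the parameters. We deduce that $\eta_c>\beta/\alpha$, which is the best lower bound not involving $\mu$. Above $\eta_c$, the thermodynamic limit converges to its endemic regime from every initial law with some infection. We then establish the phase diagram of the finite network: the mean extinction time is of order $\log N$ below $\eta_c$, of order $\sqrt N$ when $K_N=\eta_cN+O(\sqrt N)$, and exponential in $N$ above $\eta_c$.
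\end{abstract}

\tableofcontents

\section{Introduction}

The network of the abstract was introduced by Baccelli, Foss and Shneer \cite{BFS} to study how migration affects an SIS (Susceptible, Infected, Susceptible) epidemic. Their analysis is based on the \emph{SIS reactor}, an open station with Poisson arrivals, a fraction $p$ of which are infected. They show that the infected fraction $g(p)$ of its stationary output is increasing and concave, and that $g$ has a positive fixed point $p^*$ exactly when the density $\eta$ exceeds a threshold $\eta_c$. Their main theorem is a phase diagram for the limit $N\to\infty$: the infection vanishes if $\eta\le\eta_c$, and an endemic stationary regime exists if $\eta>\eta_c$.

That theorem assumes that the limit exists, with independent stations and Poisson arrivals. Convergence to the endemic regime is obtained for initial laws that dominate it. The bounds $\eta_c\ge\beta/\alpha$ and $p^*\le1-\beta/(\alpha\eta)$ depend on a second conjecture, that of negative correlation. For finite $N$, exponentially long survival is predicted but not proved.

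We prove the following, without any unproved assumption.
\begin{itemize}
\item In every stationary reactor with $p>0$, the numbers of susceptible and infected customers have a strictly negative covariance (Theorem \ref{thm:cov}). This is not a consequence of monotonicity alone, since a crowded station offers more susceptible customers and also favors infection. The proof uses the rate conservation principle for a conditional entropy.
\item The critical density satisfies $\eta_c>\beta/\alpha$ and tends to $\beta/\alpha$ as $\mu\to\infty$ (Theorem \ref{thm:bounds}). In this limit, the unconditional lower and upper bounds of \cite{BFS} tend to $0$ and $2\beta/\alpha$.
\item Propagation of chaos holds (Theorem \ref{thm:chaos}), and the long time behavior of the limit is determined for every initial law (Theorem \ref{thm:phase}).
\item The mean extinction time of the finite network is logarithmic below $\eta_c$, of order $\sqrt N$ in the critical window, and exponential above $\eta_c$ (Theorem \ref{thm:time}). In the last case, the endemic regime describes the network up to exponentially large times, and one infected customer starts a lasting epidemic with a probability tending to $p^*$ (Theorem \ref{thm:meta}).
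\end{itemize}

Section \ref{sec:models} defines the models. Section \ref{sec:reactor} treats the reactor, Section \ref{sec:tl} the thermodynamic limit, and Section \ref{sec:closed} the finite network. The longer proofs are in the appendix.

We end with the closest earlier work besides \cite{BFS}. For SIS epidemics in households of fixed composition, the mean-field limit and its long time behavior were obtained by Neal \cite{Neal} and by Forien and Pardoux \cite{FP}. Barbour and Luczak \cite{BL1,BL2} proved laws of large numbers and propagation of chaos for general metapopulation models. Theorems \ref{thm:chaos} and \ref{thm:phase} are results of the same kind, and we give direct proofs that use only the first moment of the initial law. The extinction time of the homogeneous SIS epidemic was studied by Andersson and Djehiche \cite{AD}. In the partner model, where the groups change but have at most two members, the critical order $\sqrt N$ is due to Foxall \cite{Foxall}, and a diffusion limit to Basak, Durrett and Foxall \cite{BDF}. A spatial analogue of the negative correlation conjecture is the repulsion conjecture of Baccelli and Ramesan \cite{BR}. The graphical representation and self-duality used below are classical \cite{Liggett}; they are used in \cite{WS,BR} to identify invasion probability with prevalence. Entropy balance for stationary Markov chains is also classical \cite{Schnakenberg}.

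\section{The Models}\label{sec:models}

Fix $\alpha,\beta,\mu,\eta>0$, and put $\lambda=\eta\mu$ and $\nu=\mu+\beta$. The state of a station with $x$ susceptible and $y$ infected customers is $z=(x,y)$. We write
\[
|z|=x+y,\qquad v(z)=|z|\one_{\{y\ge1\}},\qquad e_S=(1,0),\qquad e_I=(0,1),
\]
\[
\nabla_Sf(z)=f(z+e_S)-f(z),\qquad \nabla_If(z)=f(z+e_I)-f(z),\qquad \Delta f=\nabla_If-\nabla_Sf .
\]
The variable $\zeta$ is Poisson with mean $\eta$. Distances between laws are in total variation, and $mf$ is the integral of $f$ against a measure $m$. Positive constants $c,C$ may change from line to line. They may depend on the parameters and on the sequence $(K_N)$, but not on $N$, which is assumed large.

\subsection{The SIS Reactor}

For $p\in[0,1]$ and $q=1-p$, the reactor is the Markov chain $Z=(X,Y)$ with generator
\[
L_pf(z)=\lambda\nabla_Sf(z)+\lambda p\Delta f(z)+\mu x[f(z-e_S)-f(z)]+\mu y[f(z-e_I)-f(z)]+Af(z),
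\]
where
\[
Af(z)=\alpha xy[f(x-1,y+1)-f(z)]+\beta y[f(x+1,y-1)-f(z)].
\]
The size $|Z|$ is an M/M/$\infty$ queue. So there is a unique stationary law $\pi_p$, under which $|Z|$ has the law of $\zeta$. For $p>0$, it charges every state. Put $g(p)=\E_{\pi_p}[Y]/\eta$. We also allow $p$ to be a continuous function of time, called the \emph{input}.

\subsection{The Closed Network}

There are $N$ stations, in states $Z_i=(X_i,Y_i)$, and $K_N$ customers, with $K_N/N\to\eta$. Infections and recoveries in each station follow $A$. Each customer moves at rate $\mu$ to one of the other stations, chosen uniformly. Let
\[
\eta_N=\frac{K_N}{N-1},\quad I=\sum_iY_i,\quad V=\sum_iv(Z_i),\quad p_N=\frac I{K_N},\quad m_N=\frac1N\sum_i\delta_{Z_i},
\]
and let $\tau_N=\inf\{t:I(t)=0\}$. Station $i$ receives infected customers at rate $\mu(I-Y_i)/(N-1)$ and susceptible ones at rate $\mu(K_N-I-X_i)/(N-1)$. Hence the generator $\cL$ of the network satisfies
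\begin{equation}\label{eq:gen}
\cL\sum_if(Z_i)=\sum_i\Big[L_0f+\frac{\mu I}{N-1}\Delta f+\mu(\eta_N-\eta)\nabla_Sf-\mu\frac{X_i\nabla_Sf+Y_i\nabla_If}{N-1}\Big](Z_i).
\end{equation}

\subsection{The Thermodynamic Limit}

Let $\cP_0$ be a law on states with mean size $\eta$. A \emph{thermodynamic limit} with initial law $\cP_0$ is a reactor started from $\cP_0$ whose input satisfies $p(t)=\E[Y(t)]/\eta$ for all $t$. Its law at time $t$ is denoted by $\cP_t$. Note that $\E|Z(t)|=\eta$ for all $t$, whatever the input.

\subsection{The Graphical Representation}

All these systems can be built from the trajectories of the customers, which do not depend on the epidemic. Give each customer Poisson recovery \emph{marks} of rate $\beta$. Give each ordered pair of customers Poisson \emph{arrows} of rate $\alpha$ while they share a station. A \emph{path} follows customers forward in time, may change customer along an arrow, and meets no mark. A customer is infected when it is reached by a path from an initially infected customer or, in the reactor, from an infected arrival. Adding customers or sources of infection can thus only enlarge the infected set. We refer to this as \emph{monotonicity}.

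\section{SIS Reactor Analysis}\label{sec:reactor}

\subsection{Negative Correlation}

Let $0<p\le1$ and let $(X,Y)$ have law $\pi_p$. Put
\[
w_k=\P(Y=k),\qquad \chi_k(x)=\P(X=x\mid Y=k),\qquad \xi_k=\E[X\mid Y=k],\qquad \xi=\E[X].
\]
Balancing the flows between $\{Y\le k\}$ and $\{Y>k\}$ gives
\begin{equation}\label{eq:level}
\nu(k+1)w_{k+1}=(\lambda p+\alpha k\xi_k)w_k .
\end{equation}
Summing over $k$, we recover the first order relation of \cite{BFS}:
\begin{equation}\label{eq:first}
\nu\E[Y]=\lambda p+\alpha\E[XY].
\end{equation}
Let $H(\chi\,|\,\chi')=\sum_x\chi(x)\log(\chi(x)/\chi'(x))$ denote relative entropy. It is non-negative, and vanishes only if $\chi=\chi'$.

\begin{Thm}\label{thm:cov}
For all $\alpha,\beta,\mu,\eta>0$ and $0<p\le1$, we have $\Cov(X,Y)<0$. Moreover,
\begin{equation}\label{eq:ent}
\frac{\mu\alpha}{\nu}\Cov(X,Y)\le-\lambda p\,w_0\,H(\chi_0\,|\,\chi_1).
\end{equation}
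\end{Thm}

\begin{proof}
Put $h(x,k)=x!\,\xi^{-x}\chi_k(x)$, and let $Q(z,z')$ be the transition rates. The flows into and out of each state are equal, so
\begin{equation}\label{eq:rcp}
\sum_{z\ne z'}\pi_p(z)Q(z,z')\log\frac{h(z')}{h(z)}=0 .
\end{equation}
This series converges absolutely. Indeed, the total rate out of $z$ is at most $C(1+|z|)^2$, we have $|\log h(z)|\le C(1+|z|)^2+|\log\pi_p(z)|$, and
\[
\pi_p(z)|\log\pi_p(z)|\le\pi_p(z)^{1/2}\le(\eta^{|z|}/|z|!)^{1/2}.
\]

Let $r_k=\xi_k/\xi$, and let $\chi_k^*(x)=(x+1)\chi_k(x+1)/\xi_k$, which is a probability distribution. Each transition appears exactly once in the following table, for some $x,k\ge0$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
z\to z' & \pi_p(z)Q(z,z') & h(z')/h(z)\\ \hline
(x,k)\to(x+1,k) & \lambda q\,w_k\,\chi_k(x) & r_k\,\chi_k^*(x)/\chi_k(x)\\
(x+1,k)\to(x,k) & \mu\xi_kw_k\,\chi_k^*(x) & r_k^{-1}\chi_k(x)/\chi_k^*(x)\\
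(x,k)\to(x,k+1) & \lambda p\,w_k\,\chi_k(x) & \chi_{k+1}(x)/\chi_k(x)\\
(x,k+1)\to(x,k) & \mu(k+1)w_{k+1}\,\chi_{k+1}(x) & \chi_k(x)/\chi_{k+1}(x)\\
(x+1,k)\to(x,k+1) & \alpha k\xi_kw_k\,\chi_k^*(x) & r_k^{-1}\chi_{k+1}(x)/\chi_k^*(x)\\
(x,k+1)\to(x+1,k) & \beta(k+1)w_{k+1}\,\chi_{k+1}(x) & r_k\,\chi_k^*(x)/\chi_{k+1}(x)
\end{array}
\]
Fix $k$ and sum over $x$. The first row contributes $\lambda qw_k[\log r_k-H(\chi_k\,|\,\chi_k^*)]$ to \eqref{eq:rcp}, and the other rows have the same form. Dropping the relative entropies, we see that the total $T_k$ of the six rows satisfies
\begin{align*}
T_k&\le\big[\lambda qw_k+\beta(k+1)w_{k+1}-(\mu+\alpha k)\xi_kw_k\big]\log r_k\\
&=w_k\Big(\lambda q+\frac{\beta\lambda p}\nu\Big)\log r_k-w_k\,\xi\Big(\mu+\frac{\mu\alpha}\nu k\Big)r_k\log r_k\\
&\le w_k\Big(\lambda q+\frac{\beta\lambda p}\nu-\mu\xi-\frac{\mu\alpha}\nu\xi k\Big)(r_k-1).
\end{align*}
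The second line uses \eqref{eq:level}, and the third uses $\log r\le r-1\le r\log r$. Now
\[
\sum_kT_k=0,\qquad \sum_kw_k(r_k-1)=0,\qquad \sum_kw_k\,\xi k(r_k-1)=\Cov(X,Y).
\]
Hence $\Cov(X,Y)\le0$. Keeping the relative entropy of the third row for $k=0$ gives \eqref{eq:ent}.

Suppose that $\Cov(X,Y)=0$. Then all the inequalities above are equalities. So, for all $k$, we have $r_k=1$ and, by the second row, $\chi_k^*=\chi_k$. Thus every $\chi_k$ is Poisson with mean $\xi$, and $X$ is independent of $Y$. Since $X+Y$ is Poisson, dividing generating functions shows that $Y$ is Poisson. Then $(k+1)w_{k+1}/w_k$ does not depend on $k$, which contradicts \eqref{eq:level}.
\end{proof}

Combining the theorem with \eqref{eq:first} gives the following.

\begin{Cor}\label{cor:air}
For $0<p\le1$, we have $\nu g(p)<\mu p+\alpha\eta\,g(p)(1-g(p))$. In particular, a positive fixed point of $g$ is smaller than $1-\beta/(\alpha\eta)$.
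\end{Cor}

The corresponding equality defines the infected fraction of the AIR (Averaged Infection Rate) model of \cite{BFS}. So SIS has strictly less infection in mean than AIR, as conjectured there.

\subsection{The Reproduction Number}

Start the reactor with $p=0$ from the state $z$, and let $D$ be the total number of customers that leave it while infected. Put
\[
u(z)=\E_z[D],\qquad \psi(n)=u(n,1),\qquad R=\E[\psi(\zeta)],\qquad a=\frac{\alpha}{\alpha+\nu+\mu}\cdot\frac\mu\nu .
\]
The next three lemmas are proved in Appendix \ref{app:lemmas}. The concavity of $g$, the fixed point criterion and the monotonicity of $g'(0)$ in $\eta$ are due to \cite{BFS}. We include short proofs, since we need their link with $u$.

\begin{Lem}\label{lem:u}
For all $z=(x,y)$:
\begin{itemize}
\item[(i)] $av(z)\le u(z)\le(\E_z[D^2])^{1/2}\le Cv(z)$, and $L_0u(z)=-\mu y$;
\item[(ii)] $\nabla_Iu(z)\ge\nabla_Su(z)\ge a\one_{\{y\ge1\}}$;
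\item[(iii)] $\psi(|z|)-Cv(z)\le\Delta u(z)\le\psi(|z|)-cv(z)$.
\end{itemize}
\end{Lem}

\begin{Lem}\label{lem:g}
The function $g$ is continuous, non-decreasing and concave, and $g'(0)=R$. If $R\le1$, then $g(p)<p$ on $(0,1]$, and we put $p^*=0$. If $R>1$, then $g$ has a fixed point $p^*\in(0,1)$, with $g(p)>p$ on $(0,p^*)$ and $g(p)<p$ on $(p^*,1]$.
\end{Lem}

\begin{Lem}\label{lem:R}
The number $R$ is continuous and strictly increasing in $\eta$, and satisfies $R\ge\mu/\nu+a\eta(1+\mu/\nu)$. For fixed $\alpha,\beta,\eta$, it tends to $0$ as $\mu\to0$.
\end{Lem}

\subsection{Bounds}

\begin{Thm}\label{thm:bounds}
There is a unique density $\eta_c=\eta_c(\alpha,\beta,\mu)$ at which $R=1$, and
\begin{equation}\label{eq:bounds}
\frac\beta\alpha<\eta_c\le\frac\beta\alpha\Big(1+\frac\beta\mu\Big)\Big(1+\frac\alpha{2\mu+\beta}\Big).
\end{equation}
Moreover, $\eta_c\to\beta/\alpha$ as $\mu\to\infty$, and $\eta_c\to\infty$ as $\mu\to0$.
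\end{Thm}

\begin{proof}
The lower bound on $R$ in Lemma \ref{lem:R} equals $1$ when $\eta$ is the right-hand side of \eqref{eq:bounds}. By the same lemma, all the claims follow if $R<1$ at $\eta=\beta/\alpha$.

Suppose that $\eta=\beta/\alpha$ and $R\ge1$, and let $p\to0$. By \eqref{eq:first},
\[
\frac{\alpha\Cov(X,Y)}{\eta p}=\frac{\mu(g(p)-p)+\beta g(p)^2}{p}\longrightarrow\mu(R-1)\ge0 .
\]
Also $w_0\ge1-\eta g(p)\to1$, so $\chi_0$ tends to the law of $\zeta$. By \eqref{eq:ent}, $H(\chi_0\,|\,\chi_1)\to0$. By Pinsker's inequality, $\chi_1$ has the same limit as $\chi_0$.

Divide the balance equation at the state $(0,1)$ by $w_1$, and use $\nu w_1=\lambda pw_0$. This gives
\[
(\lambda+\nu)\chi_1(0)=\nu\chi_0(0)+\mu\chi_1(1)+2\mu\,\pi_p(0,2)/w_1 .
\]
Since $\lambda=\mu\eta$, it follows that $\pi_p(0,2)/w_1\to0$. But the balance equation at $(0,2)$ gives
\[
(\lambda+2\nu)\,\pi_p(0,2)/w_1\ge\alpha\chi_1(1)\longrightarrow\alpha\eta e^{-\eta}>0,
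\]
a contradiction.
\end{proof}

Since $R=g'(0)$, this $\eta_c$ is the threshold of \cite{BFS}.

\section{SIS Thermodynamic Limit Analysis}\label{sec:tl}

\subsection{Propagation of Chaos}

\begin{Thm}\label{thm:chaos}
Every law $\cP_0$ with mean size $\eta$ is the initial law of a unique thermodynamic limit. Suppose that $m_N(0)\to\cP_0$ in probability. Then:
\begin{itemize}
\item[(i)] For each $t$, $m_N(t)\to\cP_t$ and $p_N(t)\to p(t)$ in probability.
\item[(ii)] If the stations are exchangeable at time $0$, then for all $k$ and $T$, the law of $(Z_1(t),\dots,Z_k(t))_{t\le T}$ converges in total variation to that of $k$ independent copies of the thermodynamic limit.
\end{itemize}
\end{Thm}

The proof is in Appendix \ref{app:chaos}. The arrivals at a station can be read from its path. So by (ii), the susceptible and infected arrivals converge to independent Poisson processes of intensities $\lambda(1-p(t))$ and $\lambda p(t)$. This is the SIS thermodynamic propagation of chaos ansatz of \cite{BFS}.

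\subsection{Survival vs.\ Extinction}

\begin{Thm}\label{thm:phase}
Consider the thermodynamic limit as $t\to\infty$.
\begin{itemize}
\item[(i)] If $\eta\le\eta_c$, then $p(t)\to0$ and $\cP_t\to\pi_0$, uniformly over all initial laws.
\item[(ii)] If $\eta>\eta_c$, then $0<p^*<1-\beta/(\alpha\eta)$. For each $\eps>0$, we have $p(t)\to p^*$ and $\cP_t\to\pi_{p^*}$, uniformly over the initial laws with $p(0)\ge\eps$.
\end{itemize}
\end{Thm}

The proof is in Appendix \ref{app:phase}. Together with Theorem \ref{thm:bounds}, it shows exactly when some migration rate sustains the epidemic.

\begin{Cor}
If $\alpha\eta\le\beta$, there is extinction for every $\mu$. If $\alpha\eta>\beta$, there is extinction for all small $\mu$ and survival for all large $\mu$.
\end{Cor}

\section{Closed Network Analysis}\label{sec:closed}

In this section the migration is in equilibrium: the initial positions of the customers are independent and uniform.

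\begin{Thm}\label{thm:time}
Suppose that all customers are initially infected.
\begin{itemize}
\item[(i)] If $\eta<\eta_c$, then $c\log N\le\E[\tau_N]\le C\log N$.
\item[(ii)] If $K_N=\eta_cN+O(\sqrt N)$, then $c\sqrt N\le\E[\tau_N]\le C\sqrt N$.
\item[(iii)] If $\eta>\eta_c$, then $e^{cN}\le\E[\tau_N]\le e^{CN}$.
\end{itemize}
The upper bounds hold for all initial positions and states.
\end{Thm}

\begin{Thm}\label{thm:meta}
Let $\eta>\eta_c$. There is $\kappa>0$ such that the following holds whenever $t_N\to\infty$ and $t_N\le e^{\kappa N}$.
\begin{itemize}
\item[(i)] If $I(0)\ge\eps N$ for some fixed $\eps>0$, then $m_N(t_N)\to\pi_{p^*}$ and $p_N(t_N)\to p^*$ in probability.
\item[(ii)] If only customer $1$ is initially infected, then $\P(\tau_N>t_N)\to p^*$.
\end{itemize}
\end{Thm}

The proofs are in Appendices \ref{app:pos}--\ref{app:lower}. They use two functionals of the network, the sum of the $u(Z_i)$ and the product of the $\E_{Z_i}[(1-\theta)^D]$. Infections and recoveries cancel from the drifts of both, so no closed form for $\eta_c$ is needed.

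\section{Conclusion and Future Research}

The phase diagram of \cite{BFS} holds unconditionally, it governs the finite network, and its threshold always exceeds that of the AIR model. Two questions raised in \cite{BFS} are not settled here. The first is anti-association, which extends Theorem \ref{thm:cov} to all pairs of non-decreasing functions of $X$ and $Y$. The second is whether there is a single threshold in $\mu$: we found the limits of $\eta_c$ at both ends, but did not prove that it decreases in between. It would also be of interest to find the limit law of $\tau_N/\sqrt N$ in the critical window.

\section{Appendix}

\subsection{Proofs of Lemmas \ref{lem:u}, \ref{lem:g} and \ref{lem:R}}\label{app:lemmas}

\paragraph{Two coupling estimates.}
Consider a reactor whose initial mean size is at most $\eta$.

First, run it with two inputs $p$ and $\tilde p$ on the same graphical representation. The arrivals before $t$ whose states differ form a Poisson process of mass $\lambda\int_0^t|p-\tilde p|$. The two processes agree if there is no such arrival, and $|Y-\tilde Y|\le|Z|$ in any case. Under the Palm law of one such arrival, $|Z(t)|$ has mean at most $\eta+1$. Hence
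\begin{equation}\label{eq:lip}
\P(Z(t)\ne\tilde Z(t))\le\lambda\int_0^t|p-\tilde p|,\qquad
\E|Y(t)-\tilde Y(t)|\le(\eta+1)\lambda\int_0^t|p-\tilde p| .
\end{equation}

Second, let $Z^0$ be obtained from $Z$ by deleting the initial customers. There are numbers $\omega_T\to0$, not depending on the input or the initial law, such that
\begin{equation}\label{eq:forget}
\E\big[(1+|Z(T)|)\one_{\{Z(T)\ne Z^0(T)\}}\big]\le\omega_T .
\end{equation}
Indeed, $Z(T)=Z^0(T)$ if all initial customers leave before $T/2$ and the queue $|Z^0|$ visits $0$ during $[T/2,T]$. The first condition fails with probability at most $\eta e^{-\mu T/2}$, and the second with a probability tending to $0$. Moreover, $|Z(T)|$ is the sum of a Poisson variable of mean at most $\eta$ and a non-negative variable of mean at most $\eta e^{-\mu T}$. This gives \eqref{eq:forget}.

\paragraph{Proof of Lemma \ref{lem:u}.}
If $y=0$, then $D=0$. Otherwise $D$ is at most the number $B$ of departures up to the time when the station empties. The number of departures during a passage from size $n$ to size $n-1$ is stochastically largest for $n=1$. It then has a finite second moment, because the embedded walk has a uniformly negative drift outside a finite set. Hence $\E_z[B^2]\le C|z|^2$. Conditioning on the first transition gives $L_0u=-\mu y$.

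Suppose that a susceptible customer shares the station with an infected one. With probability $\alpha/(\alpha+\nu+\mu)$, it receives an arrow from the latter before either leaves or the latter gets a mark. With probability $\mu/\nu$, it then leaves before its own next mark. An infected customer leaves before its next mark with probability $\mu/\nu\ge a$. Thus,
\begin{equation}\label{eq:obs}
\text{if $y\ge1$, each customer present leaves infected with probability at least $a$.}
\end{equation}
This gives $u\ge av$ and, with monotonicity, (ii).

For (iii), add a customer $o$ to $z$. Let $\mathcal A$ be the set of customers whose departure is reached by a path from $o$ at time $0$. Define $\mathcal B$ in the same way from the $y$ infected customers. Then $\psi(|z|)=\E|\mathcal A|$ and $\Delta u(z)=\E|\mathcal A\setminus\mathcal B|$, so
\[
\psi(|z|)-\Delta u(z)=\E|\mathcal A\cap\mathcal B| .
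\]
This is $0$ if $y=0$. If $y\ge1$, it is at most $\psi(|z|)\le C|z|$. For the lower bound, fix an infected customer $o'$ of $z$, and let $j$ be any customer of $z$. Then $j\in\mathcal A\cap\mathcal B$ on the following event. During $[0,1]$, none of $o,o',j$ leaves or gets a mark, and $j$ receives an arrow from $o$ and, if $j\ne o'$, one from $o'$. Afterwards, $j$ leaves before its next mark. This event has probability at least $e^{-3\nu}(1-e^{-\alpha})^2\mu/\nu$. \qed

\paragraph{Proof of Lemma \ref{lem:g}.}
Let $g_T(p)=\E[Y(T)]/\eta$ for the reactor started empty, with constant input $p$. Given the trajectories, marks and arrows, a customer present at time $T$ is infected with probability $1-(1-p)^j$, where $j$ is the number of arrivals connected to it by a path. So $g_T$ is continuous, non-decreasing and concave, and $g_T(0)=0$. By \eqref{eq:forget}, $g_T\to g$ uniformly, so $g$ has the same properties.

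The function $u$ grows at most linearly, so $\pi_p(L_pu)=0$. By Lemma \ref{lem:u}(i), this reads $g(p)=p\,\pi_p(\Delta u)$. By Lemma \ref{lem:u}(iii), for $p>0$,
\[
R-C\,\pi_pv\le g(p)/p\le R-c\,\pi_pv<R .
\]
By the Cauchy--Schwarz inequality, $(\pi_pv)^2\le(\eta+\eta^2)\,\eta g(p)$, which tends to $0$ with $p$. This gives $g'(0)=R$ and the claim for $R\le1$. The claim for $R>1$ follows from concavity and $g(1)<1$. \qed

\paragraph{Proof of Lemma \ref{lem:R}.}
Start the reactor with some density $\bar\eta$ from one infected customer and a Poisson$(\bar\eta)$ number of susceptible ones. Give independent uniform labels in $[0,\bar\eta]$ to all customers, present or future, except the initial infected one. Deleting those with labels above $\eta$ yields the system of density $\eta$, and a variable $D_\eta$ with mean $R$. By monotonicity, $D_{\eta'}\le D_\eta$ for $\eta'<\eta$. The inequality is strict with positive probability, since a customer with label in $(\eta',\eta]$ may leave infected. Only the $B$ customers of the first busy period at density $\bar\eta$ matter. So $D_\eta\le B$, and $D_\eta$ is a.s.\ continuous at any given $\eta$. Dominated convergence gives the continuity of $R$.

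The initial infected customer leaves infected with probability at least $\mu/\nu$. Before it leaves or gets a mark, it meets $\eta+\lambda/\nu$ other customers on average. The lower bound on $R$ then follows from \eqref{eq:obs} and the strong Markov property.

Finally, fix $\eta$ and let $\mu\to0$. The law of $B$ does not depend on $\mu$. With a probability tending to $1$, the infection dies out before the first arrival or departure, and then $D=0$. Hence $R^2\le\E[B^2]\,\P(D>0)\to0$. \qed

\subsection{Proof of Theorem \ref{thm:chaos}}\label{app:chaos}

\paragraph{Existence and uniqueness.}
The map sending an input $p$ to $t\mapsto\E[Y(t)]/\eta$ acts on $C([0,T],[0,1])$. By \eqref{eq:lip}, one of its iterates is a contraction. It therefore has a unique fixed point, for every $T$.

\paragraph{The empirical measure.}
Fix $t\le T$, $M\ge1$, and a function $f$ with $0\le f(z)\le M\wedge(1+|z|)$. For $s\le t$, let $f_s(z)=\E[f(Z(t))\mid Z(s)=z]$, where $Z$ is the reactor with the limiting input $p$. Then
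\[
\partial_sf_s+L_{p(s)}f_s=0,\qquad 0\le f_s(z)\le M\wedge(1+|z|+\lambda T).
\]
By \eqref{eq:gen} and Dynkin's formula,
\[
m_N(t)f-m_N(0)f_0=\mathcal M_t+\int_0^t\big(\mu\eta_Np_N(s)-\lambda p(s)\big)\,m_N(s)(\Delta f_s)\,ds+o(1).
\]
Here $\mathcal M$ is a martingale with jumps at most $2M/N$, and the error is at most $CMT(|\eta_N-\eta|+1/N)$.

The number of infections is at most $K_N$ plus the number of recoveries. So the network makes at most $K_N(1+\mu T+2\beta T)$ transitions on average, and $\E[\mathcal M_t^2]\to0$. Next, $m_N(0)f_0\to\cP_0f_0=\cP_tf$ in $L^1$. Finally, $|m_N(s)(\Delta f_s)|\le2+K_N/N+\lambda T$. With $\delta(s)=\limsup_N\E|p_N(s)-p(s)|$, we get
\begin{equation}\label{eq:test}
\limsup_N\E|m_N(t)f-\cP_tf|\le C_T\int_0^t\delta(s)\,ds,
\end{equation}
where $C_T$ does not depend on $M$.

For $f(z)=|z|\wedge M$, we have $\Delta f_s=0$, so the left-hand side of \eqref{eq:test} is $0$. As the mean size under $m_N(t)$ is $K_N/N\to\eta$, it follows that
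\[
m_N(t)(|z|-M)^+\longrightarrow\cP_t(|z|-M)^+\quad\text{in }L^1 .
\]
Now take $f(z)=y\wedge M$ in \eqref{eq:test}, use $0\le y-f(z)\le(|z|-M)^+$, and let $M\to\infty$. This gives $\eta\,\delta(t)\le C_T\int_0^t\delta(s)\,ds$, so $\delta=0$ by Gronwall's lemma. Taking indicator functions in \eqref{eq:test} completes the proof of (i).

\paragraph{Finitely many stations.}
By exchangeability, $(Z_1(0),\dots,Z_k(0))$ is distributed as a sample without replacement from the $N$ initial states. Its law thus tends to $\cP_0^{\otimes k}$. Couple it optimally with the initial states of independent copies $\bar Z_1,\dots,\bar Z_k$ of the limit. As long as the two $k$-tuples agree, let them make each transition together at the smaller of its two rates. The remaining transitions, which include the moves between two of the $k$ stations, have total rate at most
\[
C_k\Big(|p_N(s)-p(s)|+|\eta_N-\eta|+\frac1N\sum_{i\le k}|\bar Z_i(s)|\Big).
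\]
By (i), the expected integral of this rate over $[0,T]$ tends to $0$. This proves (ii). \qed

\subsection{Proof of Theorem \ref{thm:phase}}\label{app:phase}

The bound on $p^*$ is Corollary \ref{cor:air}. Consider the family of all thermodynamic limits with $p(0)\ge\eps$, where $\eps=0$ in case (i). Put $p_-=\liminf_t\inf p(t)$ and $p_+=\limsup_t\sup p(t)$, the infimum and supremum being over this family. Let $g_T$ be as in the proof of Lemma \ref{lem:g}. By monotonicity and \eqref{eq:forget}, for $t\ge T$,
\begin{equation}\label{eq:sandwich}
g_T\Big(\min_{[t-T,t]}p\Big)\le p(t)\le g_T\Big(\max_{[t-T,t]}p\Big)+\omega_T/\eta .
\end{equation}
Letting $t\to\infty$ and then $T\to\infty$ gives $g(p_-)\le p_-$ and $p_+\le g(p_+)$. By Lemma \ref{lem:g}, $p_+\le p^*$, and either $p_-=0$ or $p_-\ge p^*$.

In case (ii), we exclude $p_-=0$. Choose $T$ with $g_T(p^*/2)>p^*/2$, and put $r=\frac12\min(p^*,\eps e^{-\nu T})$. By concavity, $g_T(r)>r$. Counting the initial infected customers that have neither left nor recovered gives $p(t)\ge\eps e^{-\nu t}>r$ on $[0,T]$. If $p$ reached $r$ for the first time at some $t>T$, then \eqref{eq:sandwich} would give $r\ge g_T(r)$. Hence $p_-\ge r>0$.

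In both cases, therefore, $p(t)\to p^*$ uniformly over the family. By \eqref{eq:lip} and \eqref{eq:forget},
\[
\|\cP_t-\pi_{p^*}\|\le2\omega_T+\lambda\int_{t-T}^t|p(s)-p^*|\,ds .
\]
Let $t\to\infty$ and then $T\to\infty$. \qed

\subsection{The Positions of the Customers}\label{app:pos}

The migration can be realized by resampling the position of each customer uniformly among all $N$ stations, at rate $\mu N/(N-1)$. In equilibrium, the positions thus form a reversible Markov chain with spectral gap at least $\mu$. For a function $f$ of the size of a station, write
\[
\bar f=\frac1{N-1}\sum_if(|Z_i|).
\]

\begin{Lem}\label{lem:occ}
Let the positions be independent and uniform, and let $|f(n)|\le C_0(1+n)$.
\begin{itemize}
\item[(i)] $\E[(\bar f-\E f(\zeta))^2]\le C(N^{-1}+(\eta_N-\eta)^2)$, where $C$ depends on $f$ only through $C_0$.
\item[(ii)] For fixed $f$ and $\delta>0$, there is $c>0$ with $\P(|\bar f-\E f(\zeta)|>\delta)\le e^{-cN}$.
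\item[(iii)] $\P(\max_i|Z_i|>\sqrt N)\le e^{-\sqrt N}$.
\end{itemize}
\end{Lem}

\begin{proof}
Replace $K_N$ by a Poisson number $K'$ of mean $\eta N$. The sizes then become independent copies of $\zeta$. In that case (i) is a variance computation and (ii) is Cram\'er's bound. Since $\P(K'=K_N)=e^{-o(N)}$, (ii) follows by conditioning.

Adding one uniform customer to $j$ others changes $\bar f$ by at most $C(1+j/N)/N$ in $L^2$. By Minkowski's inequality given $K'$, passing from $K'$ to $K_N$ customers changes $\bar f$ by a variable with second moment at most $CN^{-2}\E[(K'-K_N)^2(1+K'/N)^2]$. This gives (i). Claim (iii) follows from $\P(|Z_i|\ge k)\le(K_N/N)^k/k!$.
\end{proof}

Let $\P_{\rm all}$ be the law of the network started with equilibrium positions and all customers infected. Let $\ell_N=2\mu^{-1}\log N$. From any configuration, all positions are resampled before time $\ell_N$ with probability at least $1/2$. Given this event, they are independent and uniform at that time. By monotonicity, $\P(\tau_N\le\ell_N+t)\ge\frac12\P_{\rm all}(\tau_N\le t)$. By the Markov property, for every initial configuration and every $t>0$,
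\begin{equation}\label{eq:restart}
\E[\tau_N]\le\frac{2(t+\ell_N)}{\P_{\rm all}(\tau_N\le t)} .
\end{equation}

\subsection{Proof of the Upper Bounds in Theorem \ref{thm:time}}\label{app:upper}

We work under $\P_{\rm all}$. Let $W=\sum_iu(Z_i)$ and $w(t)=\E[W(t)]$. By Lemma \ref{lem:u}, $aV\le W\le CV$ and $0\le\nabla_Su\le Cv$. The same lemma and \eqref{eq:gen} give
\begin{equation}\label{eq:drift}
\cL W\le\mu(\bar\psi-1)I+C|\eta_N-\eta|V-c_1IV/N
\end{equation}
for some $c_1>0$. By monotonicity and the stationarity of the positions, $\E[I(t)]$ is non-increasing. Each customer counted in $V(t)$ is infected at time $t+1$ with conditional probability at least $e^{-2\nu}(1-e^{-\alpha})$. Hence
\begin{equation}\label{eq:IW}
\E[I(t)]\ge\E[I(t+1)]\ge c\,w(t).
\end{equation}

\paragraph{The subcritical case.}
Here $R<1$. We always have $\bar\psi\le C$, and $\bar\psi\le(1+R)/2$ outside an event of probability $e^{-cN}$. So \eqref{eq:drift} and \eqref{eq:IW} give $w'\le-cw+e^{-cN}$. As $w(0)\le CN$, we get $\P(\tau_N>t)\le w(t)/a\le1/2$ for some $t\le C\log N$. Now apply \eqref{eq:restart}.

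\paragraph{The critical case: descent to order $\sqrt N$.}
Here $R=1$ and $|\eta_N-\eta|\le CN^{-1/2}$. Since $V\ge I$,
\[
\mu(\bar\psi-1)I-c_1IV/N\le CN(\bar\psi-1)^2-c_1I^2/(2N).
\]
Take expectations in \eqref{eq:drift}, and use Lemma \ref{lem:occ}(i), Jensen's inequality and \eqref{eq:IW}. We obtain
\[
w'\le C+Cw/\sqrt N-cw^2/N\le C'-c'w^2/N .
\]
Comparison with the supersolution $\sqrt{C'N/c'}+N/(c't)$ gives $w(\sqrt N)\le C\sqrt N$.

\paragraph{The critical case: extinction.}
Take time $\sqrt N$ as the new origin. The positions are still in equilibrium, and now $\E[W(0)]\le C\sqrt N$.

We first show that $W$ jumps often enough. Fix $n^*$ with $\psi(n^*)\ge\psi(0)+2$. Let $G$ be the event that at least $2\gamma N$ stations are empty and at least $2\gamma N$ have size $n^*$. For a small fixed $\gamma>0$, Lemma \ref{lem:occ}(ii) gives $\P(G^c)\le e^{-cN}$. Let $\Lambda$ be the total rate of the transitions that change $W$ by at least $a$ in absolute value. We claim that
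\begin{equation}\label{eq:rate}
\Lambda+IV/N\ge cV\quad\text{on }G.
\end{equation}
A susceptible customer counted in $V$ lowers $W$ by at least $a$ when it moves to an empty station. Such moves have total rate at least $\mu\gamma(V-I)$. If $V>\gamma N$, then $IV/N\ge\gamma I$, and \eqref{eq:rate} follows. If $V\le\gamma N$, at least $\gamma N$ stations of size $n^*$ are free of infection. Moving a given infected customer to one of these, or to an empty station, produces two changes of $W$ that differ by at least $2$. One of them has absolute value at least $1\ge a$. This adds $\mu\gamma I$ to $\Lambda$, and \eqref{eq:rate} follows again.

For $0<\theta\le1$, the quantity $e^{-\theta s}-1+\theta s$ is non-negative, and it is at least $\theta^2a^2/3$ when $|s|\ge a$. Therefore
\[
\cL e^{-\theta W}\ge e^{-\theta W}\big(-\theta\,\cL W+\theta^2a^2\Lambda/3\big).
\]
Put $\Xi=|\bar\psi-1|+|\eta_N-\eta|$. By \eqref{eq:drift} and \eqref{eq:rate}, there are $c_2,C_2>0$ such that, for all $0<\theta\le1$,
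\begin{equation}\label{eq:exp}
\cL e^{-\theta W}\ge(c_2\theta^2-C_2\Xi\theta)\,We^{-\theta W}-CN\one_{G^c}.
\end{equation}

We now let $\theta$ vary so as to cancel the first term. Put $J(t)=C_2\int_0^t\Xi(s)\,ds$. By Lemma \ref{lem:occ}(i), $\E[J(\sqrt N)]\le j_0$ for a constant $j_0$. Since $\Xi$ depends only on the positions, the spectral gap gives
\[
\Var J(\sqrt N)\le2C_2^2\mu^{-1}\sqrt N\,\Var\Xi\longrightarrow0 .
\]
So $J(\sqrt N)\le j_0+1$ with probability $1-o(1)$. Let $b=e^{j_0+1}/c_2$, and let $\theta(t)$ solve $\theta'=c_2\theta^2-C_2\Xi\theta$ with $\theta(0)=b/\sqrt N$. Explicitly,
\[
\frac1{\theta(t)}=e^{J(t)}\Big(\frac{\sqrt N}b-c_2\int_0^te^{-J(s)}ds\Big).
\]
Let $\sigma$ be the minimum of $\sqrt N$ and the first time at which $\theta=1$. By the choice of $b$, we have $\theta(\sigma)=1$ whenever $J(\sqrt N)\le j_0+1$. The process $\theta$ is adapted, so Dynkin's formula, \eqref{eq:exp} and Jensen's inequality give
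\[
\E\big[e^{-W(\sigma)}\big]\ge\E\big[e^{-\theta(\sigma)W(\sigma)}\big]-o(1)\ge\E\big[e^{-\theta(0)W(0)}\big]-o(1)\ge e^{-Cb}-o(1).
\]
Hence $\P(V(\sigma)\le k)\ge c$ for some constant $k$.

From a configuration with $V\le k$, the following has probability at least $c$. During one unit of time, the stations with infection see no arrival, departure or arrow, and each of their customers gets a mark. The infection then dies out. In the original time, we have shown that $\P_{\rm all}(\tau_N\le2\sqrt N+1)\ge c$. Now apply \eqref{eq:restart}.

\paragraph{The supercritical case.}
With probability at least $1/2$, $\sum_i|Z_i(0)|^2\le CN$. Given this, with probability at least $e^{-CN}$, there is no migration and no arrow during $[0,1]$ and every customer gets a mark. Apply \eqref{eq:restart} with $t=1$. \qed

\subsection{Proofs of the Lower Bounds in Theorem \ref{thm:time} and of Theorem \ref{thm:meta}}\label{app:lower}

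When all customers are initially infected, each must get a mark before extinction. So $\E[\tau_N]\ge\beta^{-1}\log K_N$, which settles the subcritical case.

\paragraph{A product functional.}
For $0<\theta\le1/2$, put
\[
\phi(z)=\E_z[(1-\theta)^D],\qquad \psi_\theta(n)=\frac{1-\phi(n,1)}\theta,\qquad F=\prod_i\phi(Z_i).
\]
The constants in this paragraph do not depend on $\theta$. The function $\phi$ is non-increasing in both coordinates, and $\phi(x,0)=1$. Moreover,
\begin{equation}\label{eq:phi}
e^{-C\theta v(z)}\le\phi(z)\le e^{-c\theta y},\qquad\text{and}\qquad \phi(z)\le e^{-c\theta v(z)}\ \text{ if }\theta|z|\le1 .
\end{equation}
The first bound is Jensen's inequality. The second holds because the $y$ infected customers leave before their first marks independently, each with probability $\mu/\nu$. For the third, let $y\ge1$, and let $D'\le|z|$ count the initial customers that leave infected. By concavity and \eqref{eq:obs},
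\[
1-\phi(z)\ge\frac{\E_z[D']}{|z|}\big(1-(1-\theta)^{|z|}\big)\ge a\big(1-e^{-\theta|z|}\big)\ge c\theta|z| .
\]
From $\theta D-\theta^2D^2\le1-(1-\theta)^D\le\theta D$ and Lemma \ref{lem:u}(i), we also get
\begin{equation}\label{eq:psi}
0\le\psi_\theta\le\psi,\qquad R-C\theta\le\E[\psi_\theta(\zeta)]\le R .
\end{equation}

For $*\in\{S,I\}$, define
\[
d_i^*=1-\frac{\phi(Z_i+e_*)}{\phi(Z_i)},\qquad
\hat d_i^*=\frac1{N-1}\sum_{j\ne i}d_j^*,\qquad
\rho_i^*=\frac{\phi(Z_i-e_*)}{\phi(Z_i)},
\]
with $\rho_i^*=1$ if $Z_i-e_*$ is not a state. Then $d_i^*\ge0$ and
\begin{equation}\label{eq:ratios}
1\le\rho_i^*\le e^{C\theta|Z_i|},\qquad d_i^S\le1-\phi(Z_i+e_S)\le\min\big(1,C\theta v(Z_i)\big).
\end{equation}
The transition rates of the network give
\[
\frac{\cL F}F=\sum_i\Big[\frac{A\phi}{\phi}(Z_i)+\mu X_i\big(\rho_i^S(1-\hat d_i^S)-1\big)+\mu Y_i\big(\rho_i^I(1-\hat d_i^I)-1\big)\Big].
\]
Conditioning on the first transition of the reactor gives
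\[
\frac{A\phi}{\phi}(Z_i)=\lambda d_i^S-\mu X_i(\rho_i^S-1)-\mu Y_i\big((1-\theta)\rho_i^I-1\big).
\]
Therefore
\[
\frac{\cL F}F=\mu\sum_iY_i\rho_i^I(\theta-\hat d_i^I)+\sum_i\big(\lambda d_i^S-\mu X_i\rho_i^S\hat d_i^S\big).
\]
If $Y_j=0$, then $d_j^I=\theta\psi_\theta(|Z_j|)$. Keeping only these stations, we get $\hat d_i^I\ge\theta(\bar\psi_\theta-CV/N)$ whenever $Y_i\ge1$. In the second sum, we use $\rho_i^S\ge1$ and $\sum_{i\ne j}X_i=K_N-I-X_j$. This yields
\begin{equation}\label{eq:F}
\frac{\cL F}{\mu F}\le\theta\Big(1-\bar\psi_\theta+\frac{CV}N\Big)\sum_iY_i\rho_i^I+\sum_jd_j^S\Big(|\eta_N-\eta|+\frac{2V}{N}\Big),
\end{equation}
since $I+X_j\le V$ when $d_j^S>0$. We shall also use that $0<F\le1$ and that the total transition rate is at most $CN^2$.

\paragraph{The critical case.}
Take $\theta=N^{-1/2}$. If $\max_i|Z_i|\le\sqrt N$, then \eqref{eq:phi}, \eqref{eq:ratios} and \eqref{eq:F} give
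\[
\cL F\le C\,\theta Ve^{-c\theta V}\Big(|1-\bar\psi_\theta|+\frac{1+\theta V}{\sqrt N}\Big)\le C\big(|1-\bar\psi_\theta|+N^{-1/2}\big).
\]
Otherwise $\cL F\le CN^2$. By \eqref{eq:psi} and Lemma \ref{lem:occ}(i) and (iii), $\E[\cL F]\le CN^{-1/2}$ at all times. Under $\P_{\rm all}$, we have $F(0)\le e^{-c\sqrt N}$, and $F=1$ after extinction. Hence
\[
\P_{\rm all}(\tau_N\le t)\le\E[F(t)]\le e^{-c\sqrt N}+Ct/\sqrt N,
\]
which gives $\E[\tau_N]\ge c\sqrt N$.

\paragraph{The supercritical case.}
Here $R>1$. By \eqref{eq:psi}, we can fix $\theta$ and $\delta>0$ with $\E[\psi_\theta(\zeta)]\ge1+3\delta$. Suppose that $\bar\psi_\theta\ge1+2\delta$ and $V\le2\gamma N$, where $\gamma>0$ is a small constant. By \eqref{eq:ratios}, $\sum_iY_i\rho_i^I\ge I\ge\sum_jd_j^S$. So \eqref{eq:F} gives
\[
\cL F\le\mu FI\big(-\theta\delta+|\eta_N-\eta|+4\gamma\big)\le0 .
\]
Choose $M$ with $\E[\zeta\one_{\{\zeta>M\}}]\le\gamma/2$. By Lemma \ref{lem:occ}(ii), the event
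\[
G'=\Big\{\bar\psi_\theta\ge1+2\delta,\ \ \sum_i|Z_i|\one_{\{|Z_i|>M\}}\le\gamma N\Big\}
\]
fails with probability at most $e^{-cN}$. On $G'$, we have $V\le MI+\gamma N$, so $\cL F\le0$ if $I\le\gamma N/M$. If $I>\gamma N/M$, then by \eqref{eq:phi} every transition leads to a configuration with $F\le e^{-cN}$, so $\cL F\le CN^2e^{-cN}$. Outside $G'$, $\cL F\le CN^2$. Thus $\E[\cL F]\le e^{-2\kappa N}$ at all times, for some $\kappa>0$.

If $I(0)\ge\eps N$, it follows that $\E[F(t)]\le e^{-c\eps N}+e^{-\kappa N}$ for $t\le e^{\kappa N}$. Since $F\ge e^{-CV}$, Markov's inequality provides $\eps'>0$, depending on $\eps$, such that
\begin{equation}\label{eq:persist}
\sup_{t\le e^{\kappa N}}\P\big(V(t)<\eps'N\big)\longrightarrow0 .
\end{equation}
In particular $\P(\tau_N>e^{\kappa N})\to1$. This completes the proof of Theorem \ref{thm:time}. \qed

\paragraph{Proof of Theorem \ref{thm:meta}.}
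Let $\mathcal G_N$ be the set of configurations with $V\ge\eps'N$ in which the empirical law of the sizes is within $\delta_N$ of the law of $\zeta$. Let $\delta_N\to0$ slowly enough. By Lemma \ref{lem:occ} and \eqref{eq:persist}, for each fixed $T$, the configuration at time $t_N-T$ belongs to $\mathcal G_N$ with probability $1-o(1)$.

Any sequence of configurations in $\mathcal G_N$ has a subsequence along which the empirical measures converge to a law $\cP_0$ with Poisson$(\eta)$ size. The mean sizes converge too, so the sizes are uniformly integrable and $\cP_0v\ge\eps'$. By the Cauchy--Schwarz inequality, $\cP_0(y\ge1)\ge\eps'^2/(\eta+\eta^2)$. So $p(0)$ is bounded below, uniformly over all such limits.

Given $\delta>0$, Theorem \ref{thm:phase}(ii) provides $T$ such that $\|\cP_T-\pi_{p^*}\|+|p(T)-p^*|\le\delta$ for all these limits. Theorem \ref{thm:chaos}(i), applied along subsequences, then shows that
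\[
\P\big(\|m_N(T)-\pi_{p^*}\|+|p_N(T)-p^*|>2\delta\big)\longrightarrow0,
\]
uniformly over initial configurations in $\mathcal G_N$. The Markov property at time $t_N-T$ gives (i).

The positions are stationary and reversible. So the law of the graphical representation on $[0,t]$ is invariant under the reversal of time and of all arrows. The probability that a path from customer $1$ at time $0$ reaches time $t$ therefore equals the probability that customer $1$ is infected at time $t$ under $\P_{\rm all}$. By symmetry between customers, this is $\E_{\rm all}[p_N(t)]$. Now (ii) follows from (i). \qed

\end{document}
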